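\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification:} Primary 20F28,
secondary 20E05, 20F16.}}

\begin{center}
{\bf\large A SHORT PROOF OF THE FIXED POINT CRITERION\\[2pt]
FOR IA-ENDOMORPHISMS OF A FREE METABELIAN GROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quotation}
\small\noindent{\sc Abstract.}
Shpilrain related the fixed points of an IA-endomorphism of a free
metabelian group to the rank of $J-I$, where $J$ is the abelianized
Jacobian matrix. We give a short self-contained proof of his theorem, in
which fixed points come from intersecting an eigenspace of $J$ with a
hyperplane. The same argument shows that there is a non-trivial fixed
point in the commutator subgroup exactly when $1$ is a multiple root of
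the characteristic polynomial of $J$.
\end{quotation}
\bigskip

\noindent{\bf 1. Introduction}
\bigskip

Fix $n\ge 2$, and let $F$ be the free group on $x_1,\dots,x_n$. We work
in the free metabelian group $M=F/F''$, whose generators we also call
$x_i$. Put $A=M/M'$, write $\bar g$ for the image in $A$ of an element
$g$ of $F$ or $M$, and put $t_i=\bar x_i$. The group ring
$\Z A=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ is a commutative domain. The
abelian group $M'$ is a $\Z A$-module, written exponentially, with
$g^{\bar h}=hgh^{-1}$. Our commutators are $[g,h]=ghg^{-1}h^{-1}$.
\smallskip

An endomorphism $\varphi$ of $M$ is an {\it IA-endomorphism} if it
induces the identity on $A$. Its {\it abelianized Jacobian matrix} is
$J_\varphi^a=(d_j^a(\varphi(x_i)))_{1\le i,j\le n}$, where $d_j^a$ is
the $j$th Fox derivative \cite{Fox} followed by the projection to $\Z A$.
The rank of a matrix over $\Z A$ is the largest number of independent
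rows; this is also its rank over the field of fractions $K$ of $\Z A$.
\smallskip

Magnus \cite{Ma} represented $M$ faithfully by matrices, and Bachmuth
\cite{Ba} used this representation to study IA-endomorphisms through the
matrices $J_\varphi^a$. The purpose of this note is to give a simpler
proof of the following result, which is Theorem 1.1 of \cite{Sh}.
\medskip

\noindent{\bf Theorem 1.1} (Shpilrain). Suppose that $\varphi$ is an
IA-endomorphism of $M$, and put $y_i=\varphi(x_i)$.
\smallskip

\noindent{\bf (i)} The matrix $J_\varphi^a-I$ has determinant zero.
\smallskip

\noindent{\bf (ii)} When $\rank(J_\varphi^a-I)\le n-2$, some non-trivial
element of $M'$ is fixed by $\varphi$.
\smallskip

\noindent{\bf (iii)} When $\rank(J_\varphi^a-I)=n-1$, some non-trivial
element of $M'$ is fixed by $\varphi$ if and only if there are
$u_1,\dots,u_{n-1}\in\Z A$, not all zero, with
\[
\prod_{k=1}^{n-1}[x_k,x_{k+1}]^{u_k}=\prod_{k=1}^{n-1}[y_k,y_{k+1}]^{u_k}.
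\]

The only proof I know in the literature is the original one. It writes
$y_i=x_is_i$ and uses the auxiliary endomorphism $x_i\mapsto s_i$ to turn
dependences between rows into relations between the $s_i$. It then
expands the image of an unknown product of commutators, eliminates all
but a maximal independent family of the $s_i$, and solves the resulting
linear system. It also quotes Magnus' theorem and facts about the free
submodules of $M'$.
\smallskip

None of this elimination is needed. The Fox derivatives embed $M'$ in a
hyperplane $H$ of $K^n$, every line through the origin in $H$ meets the
image non-trivially, and $\varphi$ acts by the matrix $J_\varphi^a$. So
part (ii) says only that a subspace of dimension at least $2$ has
non-zero intersection with a hyperplane, and part (iii) is the eigenvector
equation written in a basis of $H$. We prove everything from the product
rule for Fox derivatives, including the case of Magnus' theorem that we
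use.
\smallskip

The argument also replaces the group relation in (iii) by a condition on
the matrix alone, valid for every value of the rank.
\medskip

\noindent{\bf Theorem 1.2.} An IA-endomorphism $\varphi$ of $M$ fixes a
non-trivial element of $M'$ if and only if $(\lambda-1)^2$ divides
$\det(\lambda I-J_\varphi^a)$.
\medskip

Thus the hypothesis of (ii) asks the eigenvalue $1$ to have geometric
multiplicity at least $2$, whereas the exact condition is that its
{\it algebraic} multiplicity be at least $2$.
\smallskip

The tools are classical, and what is offered here is the shorter route
through them. The identities (2) below are due to Fox \cite{Fox}, and the
linear action of $\varphi$ goes back to Bachmuth \cite{Ba}. Our proof of
Lemma 2.1 is the Schreier rewriting argument (cf.\ \cite[Section
2.3]{MKS}). The proof of (i) and the use of the commutators
$[x_k,x_{k+1}]$ are taken from \cite{Sh}.
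\smallskip

The closest later work is that of Kassabov \cite{Ka}. He solved the
equation $vJ_\varphi^a=v$ on the image of the Magnus representation for
one particular $\varphi$, and so obtained an IA-automorphism without
non-trivial fixed points for each $n\ge3$. The reduction of $H$ modulo a
maximal ideal is used by Ionin and Semidetnov \cite[Section 1]{IS} in a
problem about primitive elements. Finally, splitting off the eigenvalue
$1$, as we do for Theorem 1.2, is familiar for pure braids as the passage
to the reduced Gassner representation \cite{Bi}.
\bigskip

\noindent{\bf 2. Preliminaries}
\bigskip

Vectors in $K^n$ are rows, and $e_1,\dots,e_n$ is the standard basis. Let
$c$ be the column with entries $t_1-1,\dots,t_n-1$, and put
\[
H=\{v\in K^n : vc=0\}.
\]
Since $c\ne0$, we have $\dim H=n-1$.
\smallskip

The row $D(g)=(d_1^a(g),\dots,d_n^a(g))\in(\Z A)^n$ of derivatives of
$g\in F$ is defined by $D(x_i)=e_i$ and the product rule
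\begin{equation}
D(gh)=D(g)+\bar g\,D(h).
\end{equation}
On $F'$ the map $D$ is a homomorphism to an abelian group. Hence it
vanishes on $F''$, and by (1) it descends to $M$. For $g\in M'$ and
$h\in M$, rule (1) gives $D(hgh^{-1})=\bar h\,D(g)$, so $D$ is
$\Z A$-linear on $M'$.
\smallskip

For every IA-endomorphism $\varphi$ and every $g\in M$,
\begin{equation}
D(g)\,c=\bar g-1,\qquad D(\varphi(g))=D(g)\,J_\varphi^a .
\end{equation}
Indeed, in each identity both sides obey the product rule as functions of
$g$, and they agree on the generators. In particular, $D(M')\subseteq H$.
\medskip

\noindent{\bf Lemma 2.1} (Magnus \cite{Ma}). The map $D$ is injective on
$M'$.
\smallskip

\noindent{\bf Proof.} Choose a preimage $\tau(\alpha)\in M$ of each
$\alpha\in A$, with $\tau(1)=1$. The rows $\alpha e_i$ form a $\Z$-basis
of $(\Z A)^n$ and $M'$ is abelian, so there is a group homomorphism
$\rho:(\Z A)^n\to M'$ with
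$\rho(\alpha e_i)=\tau(\alpha)\,x_i\,\tau(\alpha t_i)^{-1}$. For
$g\in M$ put $f(g)=\rho(D(g))\,\tau(\bar g)$. Then $f(1)=1$ and, by (1),
\[
f(gx_i)=\rho(D(g))\,\rho(\bar g e_i)\,\tau(\bar g t_i)=f(g)\,x_i .
\]
So $f(g)g^{-1}$ is unchanged when $g$ is multiplied on the right by a
generator, and therefore $f(g)=g$ for all $g$. For $g\in M'$ this reads
$\rho(D(g))=g$. \hfill$\square$
\bigskip

\noindent{\bf 3. Proofs}
\bigskip

Throughout this section, $J=J_\varphi^a$ and $E=\{v\in K^n: vJ=v\}$.
\medskip

\noindent{\bf Proof of Theorem 1.1.}
\smallskip

\noindent{\bf (i)} The first identity in (2), applied to
$g=y_1,\dots,y_n$, says that $Jc=c$. As $c\neq0$, we get $\det(J-I)=0$.
\medskip

\noindent{\bf (ii), (iii)} By (1), the rows
\[
b_k=D([x_k,x_{k+1}])=(1-t_{k+1})\,e_k+(t_k-1)\,e_{k+1},
\qquad 1\le k\le n-1,
\]
are in echelon form. They lie in $H$, so they form a basis of $H$. For
$u\in(\Z A)^{n-1}$ put $w(u)=\prod_k[x_k,x_{k+1}]^{u_k}$, so that
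$D(w(u))=\sum_k u_kb_k$. We claim that, whatever the rank of $J-I$, the
following conditions are equivalent:
\begin{itemize}\itemsep0pt
\item[(a)] $\varphi$ fixes a non-trivial element of $M'$;
\item[(b)] $E\cap H\ne0$;
\item[(c)] $\varphi$ fixes $w(u)$ for some non-zero $u\in(\Z A)^{n-1}$.
\end{itemize}

If $g\in M'$ is fixed and $g\neq1$, then $D(g)$ lies in $E\cap H$ by (2)
and is non-zero by Lemma 2.1. So (a) implies (b).

Given a non-zero vector of $E\cap H$, expand it in the basis $b_k$ and
clear denominators. This gives a non-zero $u\in(\Z A)^{n-1}$ with
$D(w(u))\in E$. Then $D(\varphi(w(u)))=D(w(u))$ by (2), and
$\varphi(w(u))=w(u)$ by Lemma 2.1. So (b) implies (c).

If $u\ne0$, then $D(w(u))\ne0$, whence $w(u)\ne1$. So (c) implies (a),
and the claim is proved.
\smallskip

If $\rank(J-I)\le n-2$, then $\dim E+\dim H\ge 2+(n-1)>n$, so (b) holds.
This proves (ii). Since $\varphi$ is IA, it commutes with the action of
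$\Z A$ on $M'$, and so $\varphi(w(u))=\prod_k[y_k,y_{k+1}]^{u_k}$. Thus
(iii) is the equivalence of (a) and (c). \hfill$\square$
\bigskip

\noindent{\bf Proof of Theorem 1.2.} Since $Jc=c$, the operator
$v\mapsto vJ$ preserves $H$ and induces the identity on the line $K^n/H$.
Hence $\det(\lambda I-J)=(\lambda-1)\,p(\lambda)$, where $p$ is the
characteristic polynomial of the restriction of this operator to $H$. Now
$p(1)=0$ is equivalent to (b), and therefore to (a). \hfill$\square$

\end{document}
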